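\documentclass[12pt]{article}
\usepackage{amsmath}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bd{B_d^0}
\def\bs{B_s^0}
\def\kbar{{\bar K}^0}
\def\btod{{\bar b} \to {\bar d}}
\def\btos{{\bar b} \to {\bar s}}
\def\ANPq{{\cal A}^q}
\def\ANPu{{\cal A}^u}
\def\ANPd{{\cal A}^d}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}

\begin{document}

\begin{center}
{\Large \bf \boldmath $\bs(t)\to K^+K^-$ and $\bs(t)\to K^0\kbar$ Decays:
\vskip2truemm
Measuring New-Physics Parameters \\[2truemm] Together with the Penguin Amplitude}
\vskip8truemm
(Claude. Autonomous unpublished manuscript)
\vskip5truemm
{\Large Abstract\\}
\vskip3truemm
\parbox[t]{\textwidth}{The new-physics (NP) amplitude $\ANPu$ and its weak
phase can be extracted from $\bs(t)\to K^+K^-$ if the penguin amplitude is
taken from $\bd(t)\to\pi^+\pi^-$. However, U-spin breaking then mimics a NP
amplitude of about 20\% of the penguin. We show that, if the NP has one weak
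phase and violates isospin, the addition of $\bs(t)\to K^0\kbar$ allows one to
measure the penguin as well. We obtain the weak phase, $\ANPu$, $\ANPd$ and
both NP strong phases, to all orders in the NP and with no assumption about
strong phases. The theoretical error on the CP-conserving isovector NP
amplitude is about 4\% of the penguin. If a model fixes the ratio of the two NP
amplitudes, one can do without either flavour tagging in $K^0\kbar$ or
$\bd\to\pi^+\pi^-$. We prove that these decays allow no such improvement for
isoscalar NP, and we discuss the present data.}
\end{center}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}
\baselineskip=14pt

The weak phases of the standard model (SM) are now well measured in
tree-dominated $B$ decays. The main use of charmless decays is therefore to
look for new physics (NP), and they do show tensions: fits which assume U-spin
or flavour SU(3) are poor \cite{puzzles}. But a tension of this type can always
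be blamed on the breaking of the symmetry. To go further, one must measure the
NP parameters with a theoretical error well below the size of the NP amplitude.

London, Matias and Virto \cite{LMV} proposed such a measurement for $\btos u
\bar u$ transitions. They adopted the argument of Ref.~\cite{DL} that NP strong
phases are negligible, so that the NP in $\btos q\bar q$ is described by an
amplitude $\ANPq$ and a weak phase $\Phi_q$. They took the SM part of the
$\bs\to K^+K^-$ amplitude from its U-spin partner $\bd\to\pi^+\pi^-$
\cite{Fleischer}. The three observables of $\bs(t)\to K^+K^-$ then give $\ANPu$
and $\Phi_u$. The weak point is that the dominant penguin amplitude is imported
with an error of about 20\%, which is passed on in full to the NP amplitude.
Other SU(3) pairs reduce the error to 5--15\% for $q=d,s,c$, but not for $q=u$
\cite{methods}. Later studies of the same two decays have much better data, but
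the same limitation \cite{CFMS,FJV,NSV}. For instance, the bounds of
Ref.~\cite{NSV} assume that NP and U-spin breaking do not cancel.

Two earlier ideas will be used below. Fleischer and Gronau \cite{FG}, who
extracted NP amplitudes from SU(3)-related decays to vector mesons, observed
that SU(3) breaking does little harm when it affects only the small ratio of
the two SM amplitudes. Gronau and Rosner \cite{GR}, whose work is the closest
to ours, compared decays related by isospin reflection (see also
Ref.~\cite{phiK}). They showed that five asymmetries in $\bs$ decays determine
an isovector NP amplitude, its weak phase, and the imaginary part of an
isoscalar amplitude, provided that the NP strong phases are negligible. This
leaves out the real part of the isoscalar amplitude, and with it $\ANPu$ and
$\Phi_u$. Moreover, the neglect of strong phases requires annihilation
topologies to be small \cite{methods}, whereas the data now suggest effects of
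20--30\% \cite{FJV}.

In this paper we assume nothing about the NP strong phases. We assume instead
that the NP has a single weak phase $\Phi$, and that it violates isospin. The
first condition holds when one flavour-changing coupling of a $Z$, a $Z'$ or a
scalar is responsible \cite{methods}. Under these conditions we solve exactly
for all the NP parameters in $\bs\to K^+K^-$ and $\bs\to K^0\kbar$, including
the strong phases and the whole isoscalar amplitude. The size of the penguin
amplitude is an output of the analysis. We also show what is lost if either
condition is dropped.

We label $K^+K^-$ by $f=+$ and $K^0\kbar$ by $f=0$. Both are CP-even states,
the second being observed as $K_SK_S$. After $V_{tb}^*V_{ts}$ is eliminated by
unitarity, the $\bs$ and $\bar B_s^0$ amplitudes are
\begin{align}
A_f &= P_f\,\sigma_f + N_f\,e^{i\Phi} ~, &
\sigma_f &\equiv 1+t_f\,e^{i\gamma} ~, \nonumber\\
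\bar A_f &= P_f\,\bar\sigma_f + N_f\,e^{-i\Phi} ~, &
\bar\sigma_f &\equiv 1+t_f\,e^{-i\gamma} ~.
\label{amps}
\end{align}
Here $P_f$ is the entire SM term proportional to $V_{cb}^*V_{cs}$, and $P_f t_f
e^{i\gamma}$ is the entire term proportional to $V_{ub}^*V_{us}$. No diagram has
been neglected. The NP amplitudes are $N_+=\ANPu e^{i\delta_u}$ and $N_0=\ANPd
e^{i\delta_d}$, and we write $z_f\equiv N_f/P_f$. The quantities $P_f$, $t_f$
and $N_f$ are complex and CP-even. Eq.~(\ref{amps}) holds for any number of NP
operators with the phase $\Phi$, whatever the rescattering. Since
$(\Phi,N_f)\to(\Phi+\pi,-N_f)$ changes nothing, $\Phi$ is defined modulo $\pi$.

In the notation of Ref.~\cite{LMV}, with $\epsilon=|V_{us}/V_{ud}|^2\simeq
0.053$,
\beq
|P_+| = \frac{{\cal C}'d'}{\sqrt\epsilon} ~, \qquad
t_+ = \frac{\epsilon}{d'}\,e^{-i\theta'} ~.
\label{dict}
\eeq
There, both quantities were taken from $\bd\to\pi^+\pi^-$. We will take only
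$t_+$, whose magnitude is about 0.1. The ratio $t_0$ contains no tree diagram
and is of order $|V_{ub}^*V_{us}/V_{cb}^*V_{cs}|\simeq0.02$.

What replaces the input on $|P_+|$ is isospin. The charm current-current
operators, the QCD penguin operators and the chromomagnetic operator all have
$\Delta I=0$. Acting on the isosinglet $\bs$, they produce the $I=0$ state of
two kaons, in which $K^+K^-$ and $K^0\kbar$ have equal weight. Hence
\beq
|P_+| = k\,|P_0| ~,
\label{iso}
\eeq
where $k$ differs from 1 only through colour-suppressed and annihilation-type
electroweak penguins, and through isospin breaking. These are effects of a few
percent \cite{AGN,GNNSV}.

We assume that $\gamma$ and the mixing phase $\phi_s$ are known from other
decays. The time-dependent rate for each final state then gives
\begin{gather}
|A_f|^2+|\bar A_f|^2 = 2B_f ~, \qquad
|A_f|^2-|\bar A_f|^2 = 2B_f A_{dir}^f ~, \nonumber\\
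A_f\bar A_f^* = B_f\,e^{-i\phi_s}\big({-A_{\Delta\Gamma}^f}+iA_{mix}^f\big)
\equiv B_f D_f\,e^{2i\psi_f} ~,
\label{obs}
\end{gather}
with $D_f=[1-(A_{dir}^f)^2]^{1/2}$. Only the sign of $A_{\Delta\Gamma}^f$ is
independent information, and it follows from the untagged lifetime. Thus $A_f$
and $\bar A_f$ are measured up to a common phase, and we may set
\beq
A_f=\sqrt{B_f(1+A_{dir}^f)}\;e^{i\psi_f} ~, \qquad
\bar A_f=\sqrt{B_f(1-A_{dir}^f)}\;e^{-i\psi_f} ~.
\label{recon}
\eeq
The unobservable phase is absorbed into $P_f$ and $N_f$, and cancels in $z_f$.
Given $k$, $t_+$ and $t_0$, there are six measurements and six real unknowns:
$|P_+|$, $\Phi$ and the complex numbers $z_+$ and $z_0$.

These equations can be solved explicitly. For a trial angle $\varphi$, define
\begin{align}
W_f(\varphi) &\equiv \frac{\bar A_f e^{i\varphi}-A_f e^{-i\varphi}}{2i} ~,
\qquad\quad
\omega_f \equiv \frac{A_f\bar\sigma_f-\bar A_f\sigma_f}{2i} ~, \nonumber\\
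w_f(\varphi) &\equiv
\frac{\bar\sigma_f e^{i\varphi}-\sigma_f e^{-i\varphi}}{2i}
= \sin\varphi+t_f\sin(\varphi-\gamma) ~.
\label{defs}
\end{align}
All three are known from the data and $t_f$. Inserting Eq.~(\ref{amps}), we
find
\beq
W_f(\varphi) = P_f\,\big[\,w_f(\varphi)+z_f\sin(\varphi-\Phi)\,\big] ~, \qquad
\omega_f = N_f\,w_f(\Phi) ~.
\label{key}
\eeq
At $\varphi=\Phi$ the NP drops out of $W_f$, whatever its strong phase. We
suppose that $w_f(\Phi)\neq0$. (This can fail only if $t_f$ is real and $\Phi$
equals the weak phase of $\sigma_f$.) Then
\beq
P_f=\frac{W_f(\Phi)}{w_f(\Phi)} ~, \qquad
N_f=\frac{\omega_f}{w_f(\Phi)} ~, \qquad
z_f=\frac{\omega_f}{W_f(\Phi)} ~.
\label{sol}
\eeq
For $t_f=0$, the first of these is the familiar expression for one amplitude in
terms of the weak phase of the other \cite{methods,LSS}. From Eq.~(\ref{obs}),
$2|W_f(\varphi)|^2=B_f[1-D_f\cos2(\varphi-\psi_f)]$. The isospin relation
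(\ref{iso}) therefore becomes
\beq
\frac{B_+\,[1-D_+\cos2(\Phi-\psi_+)]}{|\sin\Phi+t_+\sin(\Phi-\gamma)|^2}
= k^2\,
\frac{B_0\,[1-D_0\cos2(\Phi-\psi_0)]}{|\sin\Phi+t_0\sin(\Phi-\gamma)|^2} ~,
\label{master}
\eeq
in which $\Phi$ is the only unknown.

The converse also holds. For any trial value of $\Phi$, Eq.~(\ref{amps}) is a
pair of linear equations for $P_f$ and $N_f$, with determinant $-2iw_f(\Phi)$.
Its unique solution is Eq.~(\ref{sol}), which reproduces the data by
construction. This solution obeys Eq.~(\ref{iso}) exactly when
Eq.~(\ref{master}) holds. The relative phase of $P_+$ and $P_0$ imposes no
further condition, since it is unobservable. The allowed parameter sets thus
correspond one-to-one to the roots of Eq.~(\ref{master}).

It remains to check that Eq.~(\ref{master}) is not an identity. Write it as
$L(\Phi)=\ln k$, where $L\equiv\ln|W_+/w_+|-\ln|W_0/w_0|$. By Eq.~(\ref{key}),
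\beq
\frac{d}{d\varphi}\ln\left|\frac{W_f}{w_f}\right|_{\varphi=\Phi}
=\re\frac{z_f}{w_f} ~, \qquad
J\equiv L'(\Phi)=\re\left(\frac{z_+}{w_+}-\frac{z_0}{w_0}\right) .
\label{J}
\eeq
(Here and below, $w_f$ without an argument means $w_f(\Phi)$.) If $J\neq0$, the
true value of $\Phi$ is a simple root. When its denominators are cleared,
Eq.~(\ref{master}) is a homogeneous quartic in $\cos\Phi$ and $\sin\Phi$, which
then does not vanish identically. It has at most four roots modulo $\pi$. For
small $t_f$ we have $J\simeq\re(z_+-z_0)/\sin\Phi$, so $J\neq0$ is the
requirement that an isovector NP amplitude interfere with the penguin.

This is our main result. {\it If $J\neq0$, the two decays determine $\Phi$,
$\ANPu$, $\ANPd$, the strong phase of each NP amplitude relative to the penguin,
and the magnitude of the penguin itself, up to at most a fourfold ambiguity. The
solution is given by Eqs.~(\ref{master}) and (\ref{sol}). It is exact in $z_f$
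and $t_f$, and its only hadronic inputs are $k$, $t_+$ and $t_0$.}

Several consequences follow at once. The hypothesis $\delta_u=\delta_d$ of
Refs.~\cite{LMV,DL,GR} can now be tested, since $\arg(z_+/z_0)$ is measured. By
comparing $|P_+|$ with $\bd\to\pi^+\pi^-$, one measures the U-spin breaking in
the presence of NP. Any NP in $\btod$ transitions affects the result only
through the small quantity $t_+$. And once $\Phi$ is known, Eq.~(\ref{sol})
applies to other $\btos$ decays to CP eigenstates, such as $\bd\to\phi K_S$,
which gives ${\cal A}^s$.

The discrete ambiguity is milder than it appears, as can be seen in the limit
$t_f=0$. Suppose that there is a second solution $(\hat\Phi,\hat z_f,\hat P_f)$,
and that all $|z_f|$ and $|\hat z_f|$ are at most $\zeta$. Put $g_f=\hat
P_f/P_f=g\,e^{i\alpha_f}$. The modulus $g$ is common to both decays by
Eq.~(\ref{iso}). Equating the two expressions for $A_f$ gives
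$|g_f-1|\le\zeta(1+g)$. Since
\beq
|g_f-1|^2=(1+g)^2-4g\cos^2(\alpha_f/2)\ge(1+g)^2\sin^2(\alpha_f/2) ~,
\eeq
we have $|\sin(\alpha_f/2)|\le\zeta$. By Eq.~(\ref{key}),
$g_f=1+z_f\sin(\hat\Phi-\Phi)/\sin\hat\Phi$. Hence $z_+-z_0$ is a real multiple
of $g_+-g_0$, and so of $i\,e^{i(\alpha_++\alpha_0)/2}$. It follows that
\beq
|\re(z_+-z_0)|\le2\zeta\,|z_+-z_0| ~.
\eeq
In this limit, then, only one solution has small NP, unless the isovector
amplitude is nearly $90^\circ$ out of phase with the penguin.

We now turn to the theoretical error. Let the inputs be changed by $\delta k$
and $\delta t_f$, with the data held fixed. Since $\partial w_f/\partial
t_f=\sin(\Phi-\gamma)$, differentiating $L=\ln k$ gives
\beq
J\,\delta\Phi=\delta\ln k+\sin(\Phi-\gamma)\,
\re\left(\frac{\delta t_+}{w_+}-\frac{\delta t_0}{w_0}\right) .
\label{errPhi}
\eeq
To vary $z_f=\omega_f/W_f(\Phi)$, we use $\partial\omega_f/\partial
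t_f=-W_f(\gamma)$ and $W_f'(\Phi)=P_f(w_f'+z_f)$, where a prime denotes
$d/d\varphi$. The result is
\beq
w_f\,\delta z_f=-\big[\sin\gamma+z_f\sin(\gamma-\Phi)\big]\,\delta t_f
-z_f\,(w_f'+z_f)\,\delta\Phi ~.
\label{errz}
\eeq
The method of Ref.~\cite{LMV} amounts to setting $|W_+/w_+|$ equal to the U-spin
estimate of $|P_+|$. The same differentiation then gives
\beq
\re\left(\frac{z_+}{w_+}\right)\delta\Phi=\delta\ln|P_+|
+\sin(\Phi-\gamma)\,\re\frac{\delta t_+}{w_+} ~.
\label{errold}
\eeq
Comparing Eqs.~(\ref{errPhi}) and (\ref{errold}), we see that the U-spin error
on the penguin has been replaced by the isospin error on $k$. Any U-spin
breaking which rescales the SM amplitude as a whole drops out exactly, however
large it is. The breaking in $d'$ and $\theta'$ enters only multiplied by
$|t_+|\simeq0.1$.

The size of the gain is easiest to see at first order in $t_f$ and $z_f$, where
the relations are of the type found in Refs.~\cite{GR,AGN}. Expanding
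$\ln(A_f/\bar A_f)$ and $\ln B_f$, we have
\begin{align}
z_f\sin\Phi &\simeq \psi_f-\tfrac{i}{2}A_{dir}^f-t_f\sin\gamma ~,
\label{lin1}\\
\re(z_+-z_0)\cos\Phi &\simeq
\tfrac12\ln\frac{B_+}{k^2B_0}-\re(t_+-t_0)\cos\gamma ~.
\label{lin2}
\end{align}
In Ref.~\cite{LMV}, the role of Eq.~(\ref{lin2}) is played by $\re
z_+\cos\Phi\simeq\frac12\ln(B_+/|P_+|^2)-\re t_+\cos\gamma$. From
Ref.~\cite{FJV} we take $\gamma=64.9^\circ$, and the $\bd\to\pi^+\pi^-$
parameters $d=0.52\pm0.10$ and $\theta=(146.1\pm6.6)^\circ$. These give
$t_+=-0.085-0.057\,i$. For a fair comparison we keep the U-spin ranges of
Ref.~\cite{LMV}: $d'/d=1.0\pm0.2$, $\theta'-\theta=\pm40^\circ$, and 9\% on
${\cal C}'/{\cal C}$. We also take $k=1.00\pm0.03$ and $t_0=0.02\pm0.02$. These
ranges are estimates, and Eqs.~(\ref{errPhi}) and (\ref{errz}) allow them to be
updated. Propagating the errors linearly and adding them in quadrature, we find
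$\delta\re t_+=0.043$ and $\delta\im t_+=0.06$. The error on the CP-conserving
NP amplitude, in units of the penguin, is then
\begin{align}
\sqrt{0.20^2+0.09^2}\simeq0.22 &\qquad\mbox{(Ref.~\cite{LMV})} ~, \nonumber\\
\sqrt{0.03^2+(0.043^2+0.02^2)\cos^2\gamma}\simeq0.036
&\qquad\mbox{(Eq.~(\ref{lin2}))} ~.
\label{gain}
\end{align}
This is a reduction by a factor of six. The error on the CP-violating part,
Eq.~(\ref{lin1}), is unchanged.

For example, if $\Phi=90^\circ$, $z_+=0.2$ and $z_0=0$, the theoretical error on
$\Phi$ is about $10^\circ$. In Eq.~(\ref{errold}) it is about one radian. For NP
of this size the terms of order $|z_f|^2$ are comparable to the remaining error,
which is why the exact solution is needed. The gain shrinks as the NP becomes
isoscalar. Also, Eq.~(\ref{errz}) shows that the separate determination of $z_+$
and $z_0$ deteriorates as $\sin\Phi\to0$.

One may ask whether a better analysis could avoid our two conditions. As long as
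only these decays are used, it cannot. The reason is a form of reparametrization
invariance \cite{BS}. For a complex number $s$, make the replacement
\beq
P_f\to P_f-s ~, \qquad N_fe^{\pm i\Phi}\to N_fe^{\pm i\Phi}+s ~,
\label{shift}
\eeq
with the products $P_ft_f$ held fixed. No amplitude changes, and neither does
$P_+-P_0$. The quantities $|P_f|$ and $t_f$ change by fractions of order
$|s/P_f|$. If these are known only to 20\%, a shift with $|s|$ up to about
$0.2|P_f|$ can be excluded only if it violates the hypothesis made about the NP.
For $\sin\Phi\neq0$, the shifted NP amplitudes have a common weak phase
$\hat\Phi$ if and only if
\beq
s=N_f\sin\Phi\,(\cot\hat\Phi-\cot\Phi) \qquad\mbox{for both } f ~.
\eeq
This is seen by taking the sum and the difference of the two signs in
Eq.~(\ref{shift}). If $N_+\neq N_0$ it forces $s=0$, which is why our method
works. If $N_+=N_0$ it has a solution for every $\hat\Phi$, so the CP-conserving
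part of isoscalar NP is as uncertain as the penguin.

Suppose instead that the $N_f$ are real but $\Phi_u$ and $\Phi_d$ are
independent, as in Refs.~\cite{LMV,GR}. Then every real $s$ preserves the
hypothesis, and $\ANPu\cos\Phi_u$ is again as uncertain as the penguin. The
argument also covers a single decay to two vector mesons, in which one shifts
each helicity amplitude by the same real multiple of its NP term. The angular
method of Ref.~\cite{methods} can therefore fix $\Phi$ only if the SM helicity
amplitudes are constrained by some further input.

Independent phases can nevertheless be measured with two isospin pairs. A second
pair is provided by the longitudinal $K^{*+}K^{*-}$ and $K^{*0}\bar K^{*0}$
states, with their own $k$ and $t_f$. Suppose that the NP has the weak phase
$\Phi_u$ in both charged modes and $\Phi_d$ in both neutral modes, with
arbitrary strong phases. Eq.~(\ref{sol}) applies to each mode separately. Each
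pair therefore gives Eq.~(\ref{master}), with $\Phi_u$ on the left and $\Phi_d$
on the right. By Eq.~(\ref{J}), the gradient of $L$ in the $(\Phi_u,\Phi_d)$
plane is $\big(\re(z_+/w_+),\,-\re(z_0/w_0)\big)$. If the gradients for the two
pairs are not parallel, the inverse function theorem shows that the true
solution is isolated. Both phases and all four NP amplitudes are then determined
up to discrete ambiguities.

We return to a single phase, and consider models which predict the ratio
$r\equiv z_0/z_+\neq1$. One example is a flavour-changing $Z$ coupling, as
treated in Ref.~\cite{LMV}. Another is NP in $\btos u\bar u$ alone, for which
$r=0$ up to rescattering. The knowledge of $r$ can be used in two ways.

First, it removes the need for flavour tagging in $\bs\to K^0\kbar$. Fix the
phase of $A_+$ as in Eq.~(\ref{recon}), and regard the complex number $P_+$ as
the unknown. The NP terms in $A_+$ and $\bar A_+$ have equal moduli. Also,
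$A_0/P_0=\sigma_0+r(A_+/P_+-\sigma_+)$, and similarly for $\bar A_0$. Therefore
\begin{gather}
|A_+-P_+\sigma_+|=|\bar A_+-P_+\bar\sigma_+| ~, \nonumber\\
|rA_++P_+(\sigma_0-r\sigma_+)|^2
+|r\bar A_++P_+(\bar\sigma_0-r\bar\sigma_+)|^2=2k^2B_0 ~.
\label{circles}
\end{gather}
Each equation describes a circle (or a line) in the complex $P_+$ plane. Unless
they coincide, the two meet in at most two points. At each point,
\beq
e^{2i\Phi}=\frac{A_+-P_+\sigma_+}{\bar A_+-P_+\bar\sigma_+} ~, \qquad
N_+=e^{-i\Phi}(A_+-P_+\sigma_+) ~.
\eeq
Only the rate for $K^0\kbar$ has been used. For real $r$, Eq.~(\ref{lin2}) shows
that the error on $\re z_+\cos\Phi$ is $0.036/|1-r|$, apart from the uncertainty
on $r$. This holds for any $\Phi$, including $\Phi=0$.

Second, if $r\neq0$ and the tagged measurement is available, one can dispense
with $\bd\to\pi^+\pi^-$. Since $w_+(\gamma)=\sin\gamma$, Eq.~(\ref{key}) gives
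\beq
W_+(\gamma)=P_+\,\big[\sin\gamma+z_+\sin(\gamma-\Phi)\big] ~,
\label{Wgamma}
\eeq
from which $t_+$ is absent. (In the SM this implies
$|W_+(\gamma)|=k|W_0(\gamma)|$, the all-orders form of a sum rule of
Ref.~\cite{AGN}.) We now insert $|P_+|=k|W_0(\Phi)/w_0(\Phi)|$ and
$z_+=\omega_0/[rW_0(\Phi)]$, and obtain
\beq
|W_+(\gamma)|\,|w_0(\Phi)|
=k\,\Big|W_0(\Phi)\sin\gamma+\frac{\omega_0}{r}\sin(\gamma-\Phi)\Big| ~.
\label{notree}
\eeq
The square of this equation is a homogeneous quadratic in $\cos\Phi$ and
$\sin\Phi$. Unless it is an identity, it has at most two roots. For each root,
Eq.~(\ref{sol}) gives $z_0$, and hence $z_+$. Then Eq.~(\ref{Wgamma}) gives
$P_+$, and $A_+$ gives $t_+$. The NP parameters are thus obtained with no use of
U-spin or SU(3), and the tree amplitude is measured as well. By
Eq.~(\ref{lin1}), the leading errors are those found above, with $\delta t_+$
replaced by $\delta t_0/r$. The different methods are compared in
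Table~\ref{tab}.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Method & NP hypothesis & $K^0\kbar$ data & Hadronic input & Solutions \\
\hline
Ref.~\cite{LMV} & no strong phases & none & $|P_+|$, $t_+$ & $\le2$ \\
Eq.~(\ref{master}) & one weak phase, $J\neq0$ & tagged & $k$, $t_0$, $t_+$ & $\le4$ \\
Eq.~(\ref{circles}) & one weak phase, known $r\neq1$ & rate & $k$, $t_0$, $t_+$ & $\le2$ \\
Eq.~(\ref{notree}) & one weak phase, known $r\neq0,1$ & tagged & $k$, $t_0$ & $\le2$ \\
\hline
\end{tabular}
\caption{Ways of measuring $\ANPu$ and its weak phase with $\bs(t)\to K^+K^-$.
The signs of the $A_{\Delta\Gamma}^f$ are taken as known.}
\label{tab}
\end{center}
\end{table}

Finally, we consider the experimental situation. The LHCb results for $\bs\to
K^+K^-$ are $A_{dir}^+=0.172\pm0.031$ and $A_{mix}^+=-0.139\pm0.032$, with
$A_{\Delta\Gamma}^+<0$ \cite{FJV,LHCbKK}. Together with
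$\phi_s=-0.041\pm0.017$ \cite{LHCbphis}, they give $\psi_+=-0.050\pm0.018$. For
$\bs\to K^0\kbar$ we have only the rate, $B_0/B_+=0.66\pm0.13$ \cite{AGN}. At
this precision Eqs.~(\ref{lin1}) and (\ref{lin2}) are adequate. Neglecting
correlations, we find
\begin{align}
\re z_+\sin\Phi &= \phantom{-}0.03\pm0.02\pm0.04 ~, \nonumber\\
\im z_+\sin\Phi &= -0.03\pm0.02\pm0.05 ~, \nonumber\\
\re(z_+-z_0)\cos\Phi &= \phantom{-}0.25\pm0.10\pm0.04 ~,
\end{align}
where the first error is experimental and the second is theoretical. The
CP-violating part is consistent with zero, so the NP strong phase cannot yet be
extracted. The third line reflects the known deficit in the $K^0\kbar$ rate
\cite{AGN}. We do not regard it as evidence for NP, since a NP explanation is
hard to reconcile with $B\to\pi K$ decays \cite{GNNSV}.

With 300~fb$^{-1}$, LHCb is projected to measure the $\bs\to K^0\kbar$ rate to
1.4\%, but its CP asymmetries only to $\pm0.13$ \cite{AGN}. The method of
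Eq.~(\ref{circles}) can therefore reach its theoretical limit at LHCb. The two
tagged methods will be statistically limited there, and need a larger sample of
tagged $K_SK_S$ decays to reach theirs.

In summary, the measurement of $\ANPu$ and its weak phase in $\bs(t)\to K^+K^-$
has been limited by U-spin breaking in the penguin amplitude. We have shown that
this limitation disappears when the NP has one weak phase and violates isospin.
Combining this decay with $\bs(t)\to K^0\kbar$ then yields the weak phase, both
NP amplitudes, their strong phases and the penguin amplitude, through a single
quartic equation. The theoretical error on the CP-conserving isovector amplitude
is about 4\% of the penguin, in place of the earlier 22\%. In models which fix
the ratio of the two NP amplitudes, either the tagging of $K^0\kbar$ or the use
of U-spin can be avoided.

The method does not cover all NP. For isoscalar NP, or for unrelated weak phases
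in a single pair of decays, we have shown that the CP-conserving part of $\ANPu
e^{i\Phi_u}$ can be known no better than the penguin itself. In the second case
another isospin pair can remove the degeneracy. With present data the
experimental error dominates, and the most useful next step is a better
measurement of the $\bs\to K^0\kbar$ rate.

\end{document}
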